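\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1.25in, left=1.3in, right=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Topological-holomorphic field theories at one loop]
{Quantization of topological-holomorphic field theories:\\ a short proof at one loop}
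\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gwilliam, Rabinovich, and Williams showed that a topological-holomorphic field theory on $\RR^m\times\CC^n$ needs no counterterms at one loop, and that it has no one-loop anomaly when $m\geq 1$.
We deduce both statements, with or without background fields, from one Gaussian integral over the loop momentum.
It bounds a wheel with $r$ propagators by $T^{m/2-r}$, where $T$ is the sum of the heat-kernel times around the wheel.
For $m\geq 1$ this bound is integrable, and both finiteness and the quantum master equation follow by dominated convergence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Four- and five-dimensional Chern--Simons theory, mixed BF theories, and many twists of supersymmetric gauge theories are topological along one factor of $\RR^m\times\CC^n$ and holomorphic along the other.
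Gwilliam, Rabinovich, and Williams \cite{GRW} call such theories \emph{topological-holomorphic field theories} (THFTs).
Working in Costello's form of the Batalin--Vilkovisky (BV) formalism \cite{Cos}, and in the gauge determined by the flat metric, they proved the following.

\begin{thm*}
Every THFT on $\RR^m\times\CC^n$, with or without background fields, is finite at one loop in the topological-holomorphic gauge.
If $m\geq 1$, the resulting effective family satisfies the quantum master equation modulo $\hbar^2$.
\end{thm*}

This paper gives a short proof.
The precise statements are Theorems~\ref{thm: finite} and~\ref{thm: qme}.

\subsection*{The argument in brief}

Consider a wheel in which $r$ edges carry propagators and any remaining edge carries a heat kernel.
Each propagator differentiates a heat kernel in one of the $m+n$ coordinate directions.
Because the wheel closes up, a term survives only if \emph{every} direction is used.
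Now integrate over the loop momentum.
The Gaussian alone gives $T^{-m/2-n}$, where $T$ is the total heat-kernel time.
Holomorphic derivatives cost nothing, the first derivative in each real direction costs nothing, and each further derivative costs at most $T^{-1}$.
There are at most $r-m-n$ further derivatives, so the wheel is
\[
O\big(T^{m/2-r}\big).
\]
This bound is integrable in the $r$ propagator times exactly when $m\geq1$.
One-loop weights are then continuous in their cutoffs down to zero.
The anomaly is the difference between two ways of sending the cutoffs to zero, so it vanishes.

\subsection*{Relation to earlier work}

The proof in \cite{GRW} takes place in position space and extends the method of \cite{Li, CL, Wil, GW}.
It inverts the quadratic form of the wheel, integrates by parts with auxiliary differential operators, and estimates the moments of a Taylor expansion of the test form.
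The anomaly requires a second computation, which splits into cases according to a parity and the size of the wheel.

Wang and Williams \cite{WW}, building on \cite{Wan}, give a different proof and go much further.
They obtain finiteness at all loop orders, and the vanishing of all anomalies for $m\geq2$ and of odd-loop anomalies for $m=1$.
Their route to the theorem above is to compactify the space of heat-kernel times, extend the integrand to the compactification, express the anomaly by boundary integrals, show that these are local, and apply a reflection.
Related methods for the Laman graphs that govern anomalies are developed in \cite{BGKWY, GKW, BG}.

Here one estimate, with the same proof for every wheel, replaces both computations of \cite{GRW}.
We need no compactification, and we neither compute the anomaly nor show that it is local.
We make no claim beyond one loop.

Several ingredients are borrowed.
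Completing the square in the loop momentum is the textbook use of Feynman parameters.
In the complex directions it is the Fourier transform of Li's integration by parts \cite{Li}, and holomorphic loop momenta are central to \cite{BGKWY}.
Lemma~\ref{lmm: span} generalizes an observation that \cite[\S5]{GRW} uses for the last subcase of the anomaly, and Corollary~\ref{crl: small} is proved differently in \cite[\S4]{GRW}.
Parity in the real directions is used in \cite{GRW, WW, BG}.
The identity \eqref{eq: obstruction} is standard; compare \cite[Appendix~C]{LL} and \cite[\S2.4]{WW}.
What we add is the uniform bound of Proposition~\ref{prp: wheel}, and its use to deduce the master equation from continuity alone.
No result of these papers is assumed below.

\subsection*{Notations and conventions}

We write $Y=\RR^m\times\CC^n$, with points $y=(x,z)$, and $N=m+n\geq1$.
For $a=1,\dots,N$, let $\theta_a$ and $\partial_a$ denote the $a$th entries of the lists
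\[
\dd x_1,\dots,\dd x_m,\dd\zbar_1,\dots,\dd\zbar_n
\qquad\text{and}\qquad
\frac{\partial}{\partial x_1},\dots,\frac{\partial}{\partial x_m},
\frac{\partial}{\partial z_1},\dots,\frac{\partial}{\partial z_n}.
\]
Set $\cA=C^\infty(Y)[\theta_1,\dots,\theta_N]$ and $\mu=\theta_1\wedge\cdots\wedge\theta_N$.
We write $\iota_a$ for the contraction $\partial/\partial\theta_a$, and $\iota_v=\sum_a v_a\iota_a$ for $v\in\CC^N$.
A \emph{holomorphic derivative} is a monomial, possibly $1$, in the $\partial/\partial z_i$.

Functionals are formal power series in the fields, taken modulo constants.
Limits of functionals are taken term by term on compactly supported fields.
By the Banach--Steinhaus theorem, this is convergence of distributions.

\section{Definitions}

\begin{dfn}
\label{dfn: thft}
A \emph{THFT with background fields} on $Y$ consists of the following.
\begin{enumerate}
\item A space of fields $\cE=\cA\otimes V$, where $V$ is a finite-dimensional graded vector space.
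A nondegenerate pairing on $V$ gives the BV pairing $\int_Y\langle\phi,\phi'\rangle\,\dd^nz$, which has degree $-1$.
\item A differential $Q=\dd_{dR}+\dbar+Q^{hol}$ preserving the pairing, where $Q^{hol}$ is a constant-coefficient holomorphic differential operator.
\item A local $L_\infty$ algebra $\cG$ of background fields, possibly zero.
We write $\dd_\cG$ for its Chevalley--Eilenberg differential and set $\delta=Q+\dd_\cG$.
\item A local functional $I(X,\phi)$ on $\cG[1]\oplus\cE$ that is at least cubic and satisfies the classical master equation $\delta I+\frac12\{I,I\}=0$.
Each homogeneous part of $I$ is a finite sum of terms
\begin{equation}
\label{eq: vertex}
\int_Y B(X)\wedge D_1\phi_1\wedge\cdots\wedge D_j\phi_j\wedge\dd^nz .
\end{equation}
Here the $\phi_i\in\cA$ are components of $\phi$, the $D_i$ are holomorphic derivatives, and $B$ is any $\cA$-valued polydifferential operator.
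If no background field occurs, $B$ is a fixed element of $\cA$.
\end{enumerate}
\end{dfn}

This includes the theories of \cite[\S2]{GRW}, where the coefficients are also required to be holomorphic.
We keep the functionals that depend on $X$ alone, so the master equation below includes the purely background anomalies.
The same proof works if both master equations are read modulo such functionals.

\begin{rmk}
\label{rmk: growth}
A vertex with no external leg is integrated over all of $Y$ against Gaussians.
Some control at infinity is therefore needed just to define the regularized weights, a point left implicit in \cite{GRW}.
We assume for now that every derivative of every coefficient of $I$ is $O(e^{\gamma|y|^2})$ for each $\gamma>0$.
Section~\ref{sec: growth} treats arbitrary coefficients, for which one cuts off the heat kernel in the usual way.
\end{rmk}

\section{The gauge and its effective interactions}

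\subsection{Integral kernels}

The \emph{topological-holomorphic gauge} is given by the operator
\[
Q^{GF}=\dd_{dR}^\star+2\dbar^\star=-\sum_{a\leq m}\iota_a\partial_a-4\sum_{a>m}\iota_a\partial_a .
\]
It anticommutes with $Q^{hol}$, so $H=[Q,Q^{GF}]$ is the nonnegative Euclidean Laplacian.
Let $G_t(y)=(4\pi t)^{-m/2-n}e^{-|y|^2/4t}$ and put
\[
K_t=G_t\,\mu,\qquad E_t=Q^{GF}K_t,\qquad P_{\epsilon<L}=\int_\epsilon^L E_t\,\dd t .
\]
Pull these forms back along $(y,y')\mapsto y-y'$ and tensor with the element of $V\otimes V$ dual to the pairing.
Up to a fixed normalization, one obtains the integral kernels of $e^{-tH}$, $Q^{GF}e^{-tH}$, and $\int_\epsilon^LQ^{GF}e^{-tH}\dd t$.
We denote the kernels by the same symbols.

\subsection{The BV operators}

Let $\partial_P$ and $\Delta_s$ be the second-order operators on functionals that contract with $P=P_{\epsilon<L}$ and with $K_s$.
They do not act on background fields.
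Let $\{\cdot,\cdot\}_s$ be the bracket determined by $\Delta_s$.
With the usual signs \cite[Chapter~5]{Cos},
\begin{equation}
\label{eq: formal}
[\partial_P,\Delta_s]=0,\qquad
[\delta,\partial_P]=\Delta_\epsilon-\Delta_L,\qquad
\lim_{s\to0}\{I,I\}_s=\{I,I\}.
\end{equation}
These say that contractions commute, that $QP_{\epsilon<L}=K_\epsilon-K_L$ (the heat equation), and that $K_s$ tends to the kernel $K_0$ of the identity.

The renormalization group (RG) flow is
\[
W(P,I)=\hbar\log\big(e^{\hbar\partial_P}e^{I/\hbar}\big).
\]
This is a sum over connected graphs, with $I$ at the vertices, $P$ on the internal edges, and one power of $\hbar$ for each loop.
Modulo $\hbar^2$, finitely many graphs contribute in each degree.

A family $\{I[L]\}_{L>0}$ is \emph{effective} if $I[L']=W(P_{L<L'},I[L])$ for $L<L'$, and if $I[L]$ has an asymptotic expansion in local functionals as $L\to0$.

\section{No counterterms are needed}

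\begin{thm}
\label{thm: finite}
For every THFT on $\RR^m\times\CC^n$, with or without background fields, the limit
\[
I[L]=\lim_{\epsilon\to0}W(P_{\epsilon<L},I)\pmod{\hbar^2}
\]
exists for all $L>0$ and defines an effective family modulo $\hbar^2$.
\end{thm}

We treat the graphs needed for the anomaly at the same time.
Fix $L$, a connected graph $\Gamma$ with at most one loop, and compactly supported fields on its external legs.
Let $W_\Gamma(\epsilon)$ be the weight of $\Gamma$ with $P_{\epsilon<L}$ on every internal edge.
Let $W_{\Gamma,e}(\epsilon,s)$ be the weight when one internal edge $e$ carries $K_s$ instead.

\begin{prp}
\label{prp: continuity}
The function $W_\Gamma$ extends continuously to $[0,L]$.
If $m\geq1$, then $W_{\Gamma,e}$ extends continuously to $[0,L]^2$.
\end{prp}

\subsection{Reduction to wheels}

Call a family of forms, with parameters in a compact set, \emph{tame} if each of its $y$-derivatives is jointly continuous and is uniformly $O(e^{-\gamma|y|^2})$ for some $\gamma>0$.
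A tame family is continuous in the Schwartz topology.
The brackets of the theory preserve tameness, by the assumption of Remark~\ref{rmk: growth}.
So does the heat operator
\[
(e^{-tH}\phi)(y)=\int_Y\phi(y+\sqrt t\,y')\,G_1(y')\,\dd y',\qquad t\in[0,L],
\]
since it commutes with derivatives and $e^{-tH}e^{-\gamma|y|^2}\leq e^{-\gamma|y|^2/(1+4\gamma L)}$.

A rooted tree acts on its inputs by brackets and by the operators $\int_\epsilon^LQ^{GF}e^{-tH}\dd t$ and $e^{-sH}$.
Its output is therefore tame in $(\epsilon,s)\in[0,L]^2$.
This proves Proposition~\ref{prp: continuity} when $\Gamma$ is a tree.

Otherwise $\Gamma$ is a cycle of $k\geq1$ edges, the \emph{wheel}, with trees attached.
Define $\pi_\alpha\colon Y^k\to Y$ by $\pi_\alpha(y^1,\dots,y^k)=y^\alpha-y^{\alpha+1}$, with indices modulo $k$, so that
\begin{equation}
\label{eq: closes}
\pi_1+\cdots+\pi_k=0 .
\end{equation}
Given $0\leq r\leq k$, holomorphic derivatives $D_1,\dots,D_k$, times $t\in(0,L]^k$, and a Schwartz form $\Phi$ on $Y^k$, set
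\begin{equation}
\label{eq: wheel}
w_t(\Phi)=\int_{Y^k}\Phi\wedge
\prod_{\alpha\leq r}\pi_\alpha^*(D_\alpha E_{t_\alpha})\wedge
\prod_{\alpha>r}\pi_\alpha^*(D_\alpha K_{t_\alpha}).
\end{equation}
By \eqref{eq: vertex}, only holomorphic derivatives fall on the edges of the wheel.
After expanding in a basis of $V$, the weight of $\Gamma$ is thus a finite sum of integrals
\begin{equation}
\label{eq: weight}
\int_{[\epsilon,L]^r}w_t(\Phi_{\epsilon,s})\,\dd t_1\cdots\dd t_r .
\end{equation}
If the marked edge $e$ lies on the wheel, then $r=k-1$ and $t_k=s$.
In all other cases $r=k$.
The form $\Phi_{\epsilon,s}$ collects the coefficients, the factors $\dd^nz^\alpha$, and the inputs at the vertices of the wheel.
It is tame, because each of these vertices is at least trivalent and so receives a tame input.

\subsection{Every direction is used}

\begin{lmm}
\label{lmm: span}
If $v^1,\dots,v^r\in\CC^N$ do not span $\CC^N$, then
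\[
\prod_{\alpha\leq r}\pi_\alpha^*(\iota_{v^\alpha}\mu)\wedge\prod_{\alpha>r}\pi_\alpha^*\mu=0 .
\]
\end{lmm}

\begin{proof}
Choose a nonzero linear combination $\theta$ of the $\theta_a$ that is killed by every $\iota_{v^\alpha}$, and write $\mu=\theta\wedge\mu'$.
Then $\iota_{v^\alpha}\mu=-\theta\wedge\iota_{v^\alpha}\mu'$.
So the product is a multiple of $\pi_1^*\theta\wedge\cdots\wedge\pi_k^*\theta$.
These $k$ one-forms sum to zero by \eqref{eq: closes}, so their product vanishes.
\end{proof}

The following consequence is needed only when $m=0$.

\begin{crl}
\label{crl: small}
If $r=k\leq N$, then $w_t=0$.
\end{crl}

\begin{proof}
Put $v(x,z)=(x/2,\zbar)\in\CC^N$.
Then $E_t=t^{-1}G_t\,\iota_{v(y)}\mu$, and a holomorphic derivative acts only on the factor $G_t$.
At each point of $Y^k$, the $k$ vectors $v\circ\pi_\alpha$ sum to zero.
They span a space of dimension at most $k-1<N$, so the lemma applies.
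\end{proof}

\subsection{The loop integral}

Write $T=t_1+\cdots+t_k$.

\begin{prp}
\label{prp: wheel}
If $r<N$, then $w_t=0$.
If $r\geq N$, then $w_t(\Phi)$ extends continuously to $t\in[0,L]^k\setminus\{0\}$, and
\[
|w_t(\Phi)|\leq\|\Phi\|\,T^{m/2-r}
\]
for a Schwartz seminorm $\|\cdot\|$ independent of $t$.
When $m=0$, one also has $|w_t(\Phi)|\leq\|\Phi\|\,T^{-n}$.
\end{prp}

\begin{proof}
The form $E_t$ is a linear combination of the forms $(\partial_aG_t)\,\iota_a\mu$.
Expanding \eqref{eq: wheel} gives one term for each map $f\colon\{1,\dots,r\}\to\{1,\dots,N\}$.
By Lemma~\ref{lmm: span}, applied to coordinate vectors, only surjective maps contribute.
This proves the first claim.

Fix a surjection $f$ and put $\nu_a=|f^{-1}(a)|\geq1$.
Its term is
\begin{equation}
\label{eq: term}
\int_{Y^k}\varphi\,
\prod_{\alpha\leq r}\pi_\alpha^*(D_\alpha\partial_{f(\alpha)}G_{t_\alpha})
\prod_{\alpha>r}\pi_\alpha^*(D_\alpha G_{t_\alpha})\,\dd y,
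\end{equation}
where $\varphi$ is a fixed linear combination of the coefficient functions of $\Phi$.

For a momentum $p=(p_1,\dots,p_N)\in\RR^m\times\CC^n$, put $p\cdot y=\sum_jp_jx_j+\operatorname{Re}\sum_jp_{m+j}z_j$.
Then
\[
G_t(y)=(2\pi)^{-m-2n}\int_Ye^{ip\cdot y-t|p|^2}\,\dd p,
\]
and $\partial_a$ multiplies the integrand by a constant times $p_a$.
Insert this formula on every edge.
By \eqref{eq: closes}, the integral over $y$ depends only on the differences $u^\alpha=p^\alpha-p^k$.
So \eqref{eq: term} is a constant times
\[
\int_{Y^k}\psi(u)\,M(p)\,e^{-\sum_\alpha t_\alpha|p^\alpha|^2}\,\dd p,
\qquad
\psi(u)=\int_{Y^k}\varphi(y)\,e^{i\sum_{\alpha<k}u^\alpha\cdot\pi_\alpha(y)}\,\dd y .
\]
The function $\psi$ on $Y^{k-1}$ is the restriction of the Fourier transform of $\varphi$ to a linear subspace.
It is thus Schwartz and depends continuously on $\Phi$.
The factor $M$ is a monomial in the $p^\alpha_a$, with no complex conjugates.
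For $a\leq m$, its total degree in $p^1_a,\dots,p^k_a$ is $\nu_a$.

Now complete the square.
Set
\[
\ell=\sum_\alpha\frac{t_\alpha}{T}\,p^\alpha,
\qquad
c^\alpha=p^\alpha-\ell=u^\alpha-\sum_\beta\frac{t_\beta}{T}\,u^\beta .
\]
The change of variables $p\mapsto(u^1,\dots,u^{k-1},\ell)$ has Jacobian $1$.
Since $\sum_\alpha t_\alpha c^\alpha=0$,
\[
\sum_\alpha t_\alpha|p^\alpha|^2=T|\ell|^2+\sum_\alpha t_\alpha|c^\alpha|^2 .
\]
Expand $M=\sum_bM_b(c)\,\ell_1^{b_1}\cdots\ell_N^{b_N}$, where the $M_b$ are polynomials, and integrate over $\ell$.
A term vanishes unless $b_a=0$ for all $a>m$, as one sees by rotating $\ell_a\in\CC$.
It also vanishes unless $b_a$ is even for all $a\leq m$.
Rescaling $\ell$ in the remaining terms, we find that \eqref{eq: term} is a fixed linear combination of the functions
\begin{equation}
\label{eq: formula}
T^{-m/2-n-|b|/2}\int_{Y^{k-1}}\psi(u)\,M_b(c)\,e^{-\sum_\alpha t_\alpha|c^\alpha|^2}\,\dd u,
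\qquad |b|=\sum_ab_a .
\end{equation}

Since $|c^\alpha|\leq2\max_\beta|u^\beta|$, the integral in \eqref{eq: formula} is bounded by a Schwartz seminorm of $\Phi$, uniformly in $t$.
By dominated convergence it is continuous on $[0,L]^k\setminus\{0\}$.

It remains to count powers of $T$.
For $a\leq m$, the integer $b_a$ is even and at most $\nu_a$.
As $\nu_a\geq1$, this gives $b_a/2\leq\nu_a-1$.
Hence
\[
\frac{|b|}{2}\leq\sum_{a=1}^N(\nu_a-1)=r-m-n ,
\]
and the exponent of $T$ in \eqref{eq: formula} is at least $m/2-r$.
The bound follows because $T\leq kL$.
If $m=0$, then $b=0$ and the exponent is $-n$.
\end{proof}

\subsection{Removing the cutoff}

\begin{proof}[Proof of Proposition~\ref{prp: continuity}]
We must show that \eqref{eq: weight} extends continuously, and we may assume $r\geq N$.
For any $\lambda>0$,
\[
\int_{[0,L]^r}(t_1+\cdots+t_r)^{\lambda-r}\,\dd t_1\cdots\dd t_r
\leq\frac{1}{(r-1)!}\int_0^{rL}\sigma^{\lambda-1}\,\dd\sigma<\infty .
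\]
Suppose $m\geq1$.
We have $T\geq t_1+\cdots+t_r$ and $m/2-r<0$.
So Proposition~\ref{prp: wheel} bounds $w_t(\Phi_{\epsilon,s})$, uniformly in $(\epsilon,s)$, by a multiple of the integrand above with $\lambda=m/2$.
For fixed $t_1,\dots,t_r>0$, the same proposition shows that $w_t(\Phi_{\epsilon,s})$ is continuous in $(\epsilon,s)\in[0,L]^2$.
Dominated convergence gives the claim.

If $m=0$, the claim concerns only $r=k$.
By Corollary~\ref{crl: small} we may assume $k>n$, and the same argument applies with $\lambda=k-n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: finite}]
The limit exists by Proposition~\ref{prp: continuity}.
That such a limit is an effective family is standard, and it can also be read off from our formulas.
The time integrals defining $I[L']$ converge absolutely, and splitting each of them at $L$ gives the RG equation.

For locality, substitute $t=L\tau$ with $\tau\in[0,1]^k$, which leaves the $c^\alpha$ unchanged.
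Apply Taylor's theorem in $L$ to the exponential in \eqref{eq: formula} and to the heat operators on the trees.
The resulting coefficients involve only differential operators and moments of $\psi$.
Those moments are integrals of derivatives of $\varphi$ over the small diagonal, so the coefficients are local.
\end{proof}

\section{The one-loop obstruction is zero}

\begin{thm}
\label{thm: qme}
Let $m\geq1$.
For every THFT on $\RR^m\times\CC^n$, with or without background fields, and every $L>0$, the family of Theorem~\ref{thm: finite} satisfies
\[
\delta I[L]+\tfrac12\{I[L],I[L]\}_L+\hbar\Delta_LI[L]=0\pmod{\hbar^2}.
\]
\end{thm}

\begin{proof}
Write $P=P_{\epsilon<L}$ and $I_\epsilon=W(P,I)$, and set
\[
F(\epsilon,s)=\hbar^2e^{-I_\epsilon/\hbar}\Delta_se^{I_\epsilon/\hbar}
=\tfrac12\{I_\epsilon,I_\epsilon\}_s+\hbar\Delta_sI_\epsilon .
\]
The bracket joins two graphs by an edge carrying $K_s$, and $\hbar\Delta_s$ closes a loop with such an edge.
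Modulo $\hbar^2$, each homogeneous part of $F$ is therefore a finite linear combination of weights $W_{\Gamma,e}(\epsilon,s)$, where $\Gamma$ has at most one loop.
By Proposition~\ref{prp: continuity}, it extends continuously to $[0,L]^2$.

We have $\Delta_sI=0$, since the pullback of $\mu$ along $(y,y')\mapsto y-y'$ restricts to zero on the diagonal.
So the classical master equation can be written as
\[
\delta e^{I/\hbar}=-\hbar\lim_{s\to0}\Delta_se^{I/\hbar}.
\]
Apply $e^{\hbar\partial_P}$ to both sides.
For $\epsilon>0$ the kernel $P$ is smooth, so this commutes with the limit, graph by graph.
By \eqref{eq: formal},
\[
(\delta+\hbar\Delta_L-\hbar\Delta_\epsilon)\,e^{I_\epsilon/\hbar}
=-\hbar\lim_{s\to0}\Delta_se^{I_\epsilon/\hbar}.
\]
Multiplying by $\hbar e^{-I_\epsilon/\hbar}$ gives
\begin{equation}
\label{eq: obstruction}
\delta I_\epsilon+F(\epsilon,L)=F(\epsilon,\epsilon)-F(\epsilon,0).
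\end{equation}

Now work modulo $\hbar^2$ and let $\epsilon\to0$.
The operator $\delta$ only replaces compactly supported inputs by other such inputs, so $\delta I_\epsilon\to\delta I[L]$.
The limit $F(0,L)$ is the sum over graphs with the smooth kernel $K_L$ on one edge and $P_{0<L}$ on the others, which is $\frac12\{I[L],I[L]\}_L+\hbar\Delta_LI[L]$.
The right side of \eqref{eq: obstruction} tends to $F(0,0)-F(0,0)=0$.
\end{proof}

\section{An example and an extension}

\subsection{Why a topological direction matters}

Take $N=1$ and the wheel with one propagator, one heat kernel, and no further derivatives.
Then $k=2$, $r=1$, and $M=p^1$.
With times $(t,s)$ we have $c^1=su/(t+s)$.
By \eqref{eq: formula}, the weight is a constant times
\[
\int_\epsilon^L\frac{s\,\dd t}{(t+s)^{1+m/2+n}}\int_Yu\,\psi(u)\,e^{-ts|u|^2/(t+s)}\,\dd u .
\]
It vanishes at $s=0$ for every $\epsilon>0$.
On $Y=\RR$ it is $O(\sqrt\epsilon)$ at $s=\epsilon$, as Theorem~\ref{thm: qme} leads one to expect.
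On $Y=\CC$, however, $\int_\epsilon^L\epsilon(t+\epsilon)^{-2}\dd t\to\frac12$.
The weight at $s=\epsilon$ then tends to the local functional $\frac12\int u\,\psi(u)\,\dd u$.
This discontinuity at $(\epsilon,s)=(0,0)$ is the familiar chiral anomaly in complex dimension one.

\subsection{Coefficients of arbitrary growth}
\label{sec: growth}

Without the assumption of Remark~\ref{rmk: growth}, the weights may be undefined even for $\epsilon>0$.
One then defines the theory using kernels supported near the diagonal, as in \cite{Cos, CG}.
Choose an even function $\chi\in C_c^\infty(Y)$ equal to $1$ near $0$, and set
\[
P^\chi_{\epsilon<L}=Q^{GF}\int_\epsilon^L\chi K_t\,\dd t,
\qquad
K^\chi_s=K_0-QP^\chi_{0<s}.
\]

\begin{prp}
With these kernels, Theorems~\ref{thm: finite} and~\ref{thm: qme} hold for arbitrary smooth coefficients.
\end{prp}

\begin{proof}
Away from $y=0$, the function $G_t$ extends smoothly by zero to $t\leq0$.
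Hence a holomorphic derivative of either new kernel equals $\chi$ times the same derivative of the old kernel, plus an error.
The error is smooth, is supported in $\operatorname{supp}\chi$, and vanishes near $0$.
In the $C^\infty$ topology, it is continuous in $(\epsilon,s)\in[0,L]^2$ and vanishes to infinite order as $L\to0$.

The identities \eqref{eq: formal} and $\Delta_sI=0$ therefore persist, the middle one in \eqref{eq: formal} by the definition of $K^\chi_s$.
The errors do not affect the expansion as $L\to0$.
So we need only check Proposition~\ref{prp: continuity}.

Each edge of a tree now acts by convolution with a distribution that is supported in $\operatorname{supp}\chi$ and continuous in $(\epsilon,s)$.
The outputs of trees, and the forms $\Phi_{\epsilon,s}$, are thus continuous families of smooth forms with support in a fixed compact set.
This holds whatever the coefficients are.

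On the wheel, split each edge into its two summands.
The term without errors is \eqref{eq: weight} for the test form $\Phi_{\epsilon,s}\prod_\alpha\pi_\alpha^*\chi$, which we have treated.
In any other term, absorb the errors and the factors $\chi$ into the test form.
At most $k-1$ edges remain, and their maps $\pi_\alpha$ are part of a linear coordinate system on $Y^k$.
What is left is a tensor product of distributions in independent variables, each continuous in $(\epsilon,s)$.
So this term is continuous as well.
\end{proof}

\end{document}
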